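\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dad}{dad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[Principal counterexamples with prescribed $C^*$-algebra]{Principal counterexamples to the HK-conjecture with prescribed $C^*$-algebra}
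\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deeley used odometers of flat manifolds to show that Matui's HK-conjecture fails for principal groupoids. We show that the $C^*$-algebra of a principal counterexample can be prescribed. From any minimal principal \'etale groupoid on the Cantor set with finite dynamic asymptotic dimension, we build another one with the same $C^*$-algebra and extra torsion in its homology. In particular, for each $d\ge 6$, every infinite-dimensional simple unital AF algebra is the $C^*$-algebra of a principal counterexample of dimension $d$, and so is $\cO_2$. The number six is optimal: for the CAR algebra and for $\cO_2$, there is no principal counterexample of dimension five or less.
\end{abstract}

\maketitle

\section*{Introduction}

Matui's HK-conjecture \cite{Mat16} says that the $K$-theory of the $C^*$-algebra of an ample groupoid can be read off from the homology of the groupoid.

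\begin{conjecture}
If $\cG$ is a second countable, minimal, essentially principal, ample groupoid, then $K_i(C^*_r(\cG))\cong\bigoplus_{j\ge 0}H_{i+2j}(\cG)$ for $i=0,1$.
\end{conjecture}

Scarparo \cite{Sca} found counterexamples with torsion in their isotropy groups. Deeley \cite{Dee} then found principal ones, namely odometers of flat manifolds of each dimension $d\ge9$. Chaiser \cite{Cha} improved the range to $d\ge4$, which is optimal for these odometers, and orientable examples exist for $d\ge5$ \cite{Flat}. On the positive side, the conjecture holds for principal groupoids with dynamic asymptotic dimension at most two and finitely generated $H_2$ \cite{BDGW}. It holds rationally for all amenable principal ample groupoids \cite{PY25}.

In these principal examples the $C^*$-algebra is dictated by the manifold. One might therefore hope that the conjecture survives when the algebra is tame enough, for instance when its $K$-theory is torsion-free or when it is AF. We show that it does not. By a \emph{model} we mean a second countable, minimal, principal, \'etale groupoid whose unit space is the Cantor set. Dynamic asymptotic dimension is denoted by $\dad$.

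\begin{theorem}\label{thmA}
Let $\cH$ be a model with $\dad(\cH)<\infty$, and let $d\ge6$ and $r\ge1$. Then there is a model $\cG$ such that $C^*_r(\cG)\cong C^*_r(\cH)$,
\[
H_j(\cG)\cong\begin{cases}H_j(\cH)\oplus(\Z/3)^r& j=d-6\text{ or }j=d-1,\\ H_j(\cH)&\text{otherwise,}\end{cases}
\]
and $d\le\dad(\cG)\le\max\{d,\dad(\cH)\}$.
\end{theorem}

\begin{theorem}\label{thmB}
Let $A=C^*_r(\cH)$, where $\cH$ is a model with $\dad(\cH)<\infty$.
\begin{enumerate}
\item Suppose $K_0(A)$ or $K_1(A)$ has only finitely many elements of order three. Then for every $d\ge\max\{6,\dad(\cH)\}$ there is a model of dimension $d$, with $C^*$-algebra $A$, for which the HK-conjecture fails.
\item Suppose only that some finite abelian group fails to be a direct summand of $K_0(A)$ or fails to be one of $K_1(A)$. Then there is such a model of finite dimension.
\end{enumerate}
\end{theorem}

Part (1) applies, for every $d\ge6$, to all infinite-dimensional simple unital AF algebras, since these have models of dimension zero. It also applies to crossed products of Cantor minimal $\Z$-systems and to the Cuntz algebras $\cO_k$, $2\le k<\infty$, which have models of dimension one \cite{GWY,ES}. The bound on $d$ cannot be improved.

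\begin{theorem}\label{thmC}
Let $A$ be the CAR algebra $M_{2^\infty}$ or the Cuntz algebra $\cO_2$, and let $d\ge 0$ be an integer. There is a principal counterexample to the HK-conjecture with $C^*$-algebra $A$ and dynamic asymptotic dimension $d$ if and only if $d\ge6$.
\end{theorem}

We now outline the construction. In \cite{Dee} the input is a flat manifold with a non-zero differential in its Atiyah--Hirzebruch spectral sequence. Our input is a finite complex $V$ for which that spectral sequence cancels everything: $V$ has non-zero reduced cohomology and zero reduced $K$-theory. Such complexes were found by Adams \cite{Ada}. They are not aspherical, so their fundamental groups are of no use. Instead we encode $V$ in a sparse substitution tiling of $\R^n$. The resulting groupoid $\cL$ contains a UHF groupoid $\cR$ and has the same $K$-theory as $\cR$, while its homology contains the cohomology of $V$. We then find a copy of $\cR$ on a thin closed subset of the unit space of $\cH$, and replace it by $\cL$. This changes the homology but neither the $K$-theory nor the traces, so the classification theorem identifies the $C^*$-algebra. The lower bound in Theorem \ref{thmC} comes from real $K$-theory, through the vanishing of $KO_{-1}(\R)$, $KO_{-2}(\R)$ and $KO_{-3}(\R)$.

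Several ideas are borrowed. The description of a tiling space as an inverse limit is due to Anderson and Putnam \cite{AP}, and it uses Kellendonk's notion of forcing the border \cite{Kel}. Cubical substitutions were used by Liu, Rosenberg and Trevi\~no to exhibit non-integrality of the Chern character; see the account in \cite{Mat26}. Changing an equivalence relation along a thin closed set is a technique of Giordano, Putnam and Skau \cite{GPS} and of Putnam \cite{Put}. Kopsacheilis and Winter \cite{KW} first used classification to find non-AF models of the CAR algebra. The opposite problem, of finding for a given algebra a groupoid that does satisfy the conjecture, is raised in \cite{Dee,DW}.

Two questions remain open here. Theorem \ref{thmB} says nothing when both $K$-groups contain every finite abelian group as a direct summand, because the extra homology could then be absorbed by an abstract isomorphism. Also, although six is the optimal uniform bound, we do not determine the least dimension of a counterexample for each individual algebra.

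\section{Preliminaries}

\subsection{Groupoids}
All groupoids are second countable, Hausdorff and ample. In this section $\cG$ is principal and has compact unit space. We write $C_*(\cG)$ for Matui's chain complex \cite{Mat12}, and $\mu_0:H_0(\cG)\to K_0(C^*_r(\cG))$ for the canonical map.

Let $E\subseteq\cG$ be compact, open and symmetric. It defines a graph of bounded degree on $\cG^{(0)}$. A \emph{colouring} is a finite clopen partition of $\cG^{(0)}$. It is \emph{$E$-bounded} if the connected components of the monochromatic subgraphs have uniformly bounded cardinality. Then $\dad(\cG)\le d$ means that every such $E$ has an $E$-bounded colouring with $d+1$ colours \cite{GWY}.

Suppose a groupoid $\cK$ acts on $\cG^{(0)}$ with surjective anchor map, and $\cK\ltimes\cG^{(0)}$ is an open subgroupoid of $\cG$. We then write $\cK\to\cG$. Pulling back and extending by zero embeds $C_*(\cK)$ in $C_*(\cG)$, and $C^*_r(\cK)$ in $C^*_r(\cG)$. The homology of the quotient complex is denoted by $H_*(\cG,\cK)$.

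We use the following facts.
\begin{enumerate}
\item[(G1)] If $\dad(\cG)\le d$, then $H_j(\cG)=0$ for $j>d$ and $H_d(\cG)$ is torsion-free \cite[Theorem A]{BDGW}.
\item[(G2)] Homology is invariant under Morita equivalence. For an AF groupoid, $\mu_0$ is an isomorphism and the higher homology vanishes \cite{Mat12}.
\item[(G3)] Modules over $\cG$ are equivariant sheaves on $\cG^{(0)}$, and homology is the derived functor of coinvariants \cite[Section 2]{BDGW}. Let $\cK$ be an open subgroupoid containing $\cG^{(0)}$, and let $Q$ be a $\cK$-module. The stalk of $\Ind_\cK^\cG Q$ at $x$ is a direct sum of stalks of $Q$, one for each $\cK$-orbit in the $\cG$-orbit of $x$. So induction is exact. It also preserves projectives and coinvariants, which gives Shapiro's lemma $H_*(\cK;Q)\cong H_*(\cG;\Ind_\cK^\cG Q)$.
\end{enumerate}

\subsection{$C^*$-algebra considerations}
\begin{enumerate}
\item[(C1)] If $\dad(\cG)<\infty$, then $C^*_r(\cG)$ has finite nuclear dimension \cite[Theorem 8.6]{GWY}. Hence $\cG$ is amenable, and the strong Baum--Connes conjecture and the UCT hold \cite{Tu}.
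\item[(C2)] The $C^*$-algebra of a model is simple, and its tracial states correspond to the invariant probability measures. Suppose a unital $*$-homomorphism between the algebras of two finite-dimensional models is bijective on $K$-theory and on tracial states. Then the two algebras are isomorphic, by (C1) and the classification theorem; see \cite{CGSTW} for its statement and history.
\item[(C3)] The full $C^*$-algebra of $\cG$ is the enveloping $C^*$-algebra of its Steinberg algebra, which consists of the locally constant compactly supported functions $\cG\to\mathbb C$.
\item[(C4)] If $A,B,C$ are separable and nuclear, with $C$ a subalgebra of $A$ and of $B$, then the full amalgamated free product fits in an exact sequence \cite{Tho}
\[
\cdots\to K_i(C)\to K_i(A)\oplus K_i(B)\to K_i(A*_CB)\to K_{i-1}(C)\to\cdots.
\]
\end{enumerate}

\subsection{Spectral sequences}
Assume that $\cG$ is amenable. Proietti and Yamashita \cite[Theorem A]{PY22} construct, for each separable $\cG$-$C^*$-algebra $B$, a convergent spectral sequence
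\begin{equation}\label{PY}
E^2_{pq}=H_p(\cG;K_q(B))\Rightarrow K_{p+q}(B\rtimes\cG).
\end{equation}
They also prove \cite{PY25} that
\begin{equation}\label{rational}
K_i(C^*_r(\cG))\otimes\Q\cong\textstyle\bigoplus_jH_{i+2j}(\cG)\otimes\Q .
\end{equation}
We need a real version of \eqref{PY}. For a real $C^*$-algebra $B$ there is a natural exact sequence (see \cite{Sch})
\begin{equation}\label{Wood}
\cdots\to KO_{q-1}(B)\xrightarrow{\eta}KO_q(B)\to K_q(B\otimes\mathbb C)\to KO_{q-2}(B)\xrightarrow{\eta}\cdots,
\end{equation}
in which $2\eta=0$ and $\eta^3=0$. In particular, if the complex groups vanish then so do the real ones.

\begin{proposition}\label{realSS}
Let $A_\R$ be the real reduced $C^*$-algebra of $\cG$. There is a convergent spectral sequence
\[
E^2_{pq}=H_p(\cG;KO_q(\R))\Rightarrow KO_{p+q}(A_\R).
\]
Its edge map $H_0(\cG)\to KO_0(A_\R)$ is induced by the inclusion of the unit space. The same holds for complex $K$-theory.
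\end{proposition}
\begin{proof}
We carry out the construction of \cite{PY22} with real algebras. Fibre $\cG$ over $\cG^{(0)}$ by the range map, and let $\cG$ act on itself by left translation. For a separable real $\cG$-algebra $B$, put $IB=C_0(\cG)\otimes_{C(\cG^{(0)})}B$. Multiplication operators give an equivariant map
\[
IB\to\mathbb K(\ell^2\cG)\otimes_{C(\cG^{(0)})}B,
\]
whose target is equivariantly Morita equivalent to $B$. Let $B^+$ be its mapping cone. The map $KO_q(IB)\to KO_q(B)$ is onto, as one sees using functions supported on $\cG^{(0)}$. So we have an exact sequence of $\cG$-modules
\[
0\to KO_q(B^+)\to KO_q(IB)\to KO_q(B)\to0 .
\]
The middle module is induced from the unit space. It therefore has no higher homology, and its coinvariants are $KO_q(B)\cong KO_q(IB\rtimes\cG)$.

Put $B_0=C(\cG^{(0)},\R)$ and $B_{p+1}=B_p^+$. The modules $KO_q(IB_p)$, $p\ge 0$, form an acyclic resolution of $KO_q(B_0)$. Hence the mapping cone sequences of the crossed products form an exact couple with the stated $E^2$-page and edge map. It converges to $KO_*(A_\R)$ provided that
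\[
D_q=\varinjlim_pKO_{q-p}(B_p\rtimes\cG)=0\quad\text{for all }q,
\]
where the limit is taken along the boundary maps.

After complexification, these boundary maps come from morphisms in $KK^\cG$ that vanish on $K$-theory. Their homotopy colimit is thus a $\cG$-algebra with zero $K$-theory. By \eqref{PY}, its crossed product has zero $K$-theory too. So the complex analogue of $D_*$ vanishes. Passing to the limit in \eqref{Wood}, we find that the nilpotent map $\eta$ is bijective on $D_*$. Hence $D_*=0$.
\end{proof}

\section{Substitution tilings associated to a finite complex}\label{secTiles}

Let $n>d\ge1$. A finite simplicial complex $V$ with base vertex $v_0$ is \emph{$(n,d)$-admissible} if
\begin{itemize}
\item $V$ is $(n-d-1)$-connected;
\item the groups $\tilde H_j(V)$ are finite, and vanish for $j\ge n$;
\item $\tilde K^*(V)=0$.
\end{itemize}
Examples are given in Section \ref{secExist}. Until then we fix such a complex.

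\subsection{Tiles}
A \emph{labelled cube} is a cube $[0,1]^\sigma$, with $\sigma\subseteq\{1,\dots,n\}$, whose corners are labelled by vertices of $V$ that all lie in one simplex. Gluing each labelled cube to its faces gives a finite cell complex $\Omega(V)$. The cubes with all labels equal to $v_0$ are called \emph{blank}. They form an $n$-torus $T$. Let $\Omega$ be obtained from $\Omega(V)$ by adding one more $n$-cube $e$, all of whose proper faces are blank. The cube $e$ itself is not blank.

The $n$-cubes of $\Omega$ are called \emph{tiles}. A \emph{tiling} places a tile on each cube of a translate of the standard grid in $\R^n$, so that neighbouring tiles have the same face where they meet. A \emph{patch} is a tiling with finitely many non-blank tiles.

Every cube of $\Omega$ is a face of a tile, and every tile occurs in a patch. For $e$ the latter is clear. For a labelled tile, surround it by a box labelled with one of its own labels. Then use concentric shells, labelled along an edge path that ends at $v_0$.

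The cellular chain group $C_n(\Omega,T)$ is free on the non-blank tiles. For a chain $x$, let $|x|$ be the sum of its coefficients. Put $\Lambda=H_n(\Omega,T)\subseteq C_n(\Omega,T)$. The sum of the non-blank tiles of a patch $P$ is a cycle $[P]\in\Lambda$. Let $\Pi\subseteq\Lambda$ be the subgroup generated by these cycles.

The cube coordinates define a map $\tau:\Omega\to\T^n=\R^n/\Z^n$. Triangulate each cube by the order of its coordinates, and extend the labels affinely. Sending $e$ to $v_0$, we obtain a map $\kappa:(\Omega,T)\to(V,v_0)$ that takes the $j$-skeleton into the $j$-skeleton.

\begin{lemma}\label{lemOmega}
The map
\[
(\kappa,\tau)_*:H_j(\Omega,T)\to\textstyle\bigoplus_{i}\tilde H_{j-i}(V)\otimes H_i(\T^n)
\]
is an isomorphism for $j<n$. For $j=n$, its kernel is contained in $\Pi$.
\end{lemma}
\begin{proof}
The tile $e$ only adds to $\Lambda$ a summand $\Z e\subseteq\Pi$, which lies in the kernel. So we may work with $\Omega(V)$. For a subcomplex $W\subseteq V$, let $Q_*(W)$ be the homology of the mapping cone of $(\kappa,\tau):\Omega(W)\to W\times\T^n$. As $T$ maps homeomorphically onto $\{v_0\}\times\T^n$, it suffices to prove the following claim: $Q_j(W)=0$ for $j\le n$, and the boundary map $Q_{n+1}(W)\to H_n(\Omega(W))\to\Lambda$ has image in $\Pi$.

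First let $W$ be a simplex, and fix a vertex $a$ of it. The free abelian group $F$ on the vertices of $W$ has a basis consisting of $a$ and the elements $b-a$ with $b\ne a$. The chains of $\Omega(W)$ in direction $\sigma$ form a tensor product of copies of $F$, one for each corner of $[0,1]^\sigma$. They therefore have a basis indexed by labellings $\xi$ of subsets $S$ of the corners by vertices other than $a$. A face map preserves such a basis element if the face contains $S$, and kills it otherwise.

So the chain complex is a direct sum. The summand with $S=\emptyset$ maps isomorphically onto the chain complex of $\T^n$, and the other summands map to zero. There is one of these for each translation class of non-empty labelled sets $(S,\xi)$ with $S\subseteq\Z^n$ contained in a unit cube. Its basis is the set of grid cubes that contain $S$. These are the cells of an open box in $\R^n$. Hence the summand has homology $\Z$, concentrated in degree $n$ and generated by the sum of the $n$-cubes that contain $S$. In $\Lambda$ this generator equals
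\[
\textstyle\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}[P_{S'}].
\]
Here $P_{S'}$ is labelled by $\xi$ on $S'$, by $a$ on the rest of a large box, and by a fixed sequence of shells outside the box; the cubes that do not contain $S$ cancel. This proves the claim for a simplex.

In general write $W=W'\cup s$, where $s$ is a maximal simplex and $W'\cap s=\partial s$. The construction $\Omega(\cdot)$ preserves unions and intersections, so there is an exact sequence
\[
Q_j(W')\oplus Q_j(s)\to Q_j(W)\to Q_{j-1}(\partial s).
\]
The claim follows by induction on the number of simplices.
\end{proof}

\subsection{The substitution}
A \emph{substitution} of size $N$ cuts each cube of $\Omega$ into cubes of side $1/N$ and identifies each of these with a cube of $\Omega$, compatibly with faces. It defines a map $\Omega\to\Omega$, and it replaces each tile by a block of $N^n$ subtiles.

\begin{proposition}\label{propSub}
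There are a substitution $\omega$ of some size $N\ge 2$, a patch $P$ and a positive integer $\alpha$ with the following properties. Put $m=\alpha|[P]|$.
\begin{enumerate}
\item The blank tile is replaced by blank tiles. The subtiles of $\omega(t)$ that meet a proper face of $t$ depend only on that face.
\item A subtile is blank if it meets the face $x_i=0$ for $d+1$ values of $i$.
\item If $t$ is a non-blank tile, then $\omega(t)$ has exactly $m$ non-blank subtiles, and every non-blank tile occurs among them.
\item $\omega_*x=\alpha|x|[P]$ for all $x\in\Lambda$.
\item For $j<n$, the isomorphism of Lemma \ref{lemOmega} turns $\omega_*$ into the projection onto the summand $\tilde H_j(V)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first build a preliminary substitution $\omega_0$. By connectivity, there is a map $c:V\to V$, homotopic to the identity relative to $v_0$, that sends the $(n-d-1)$-skeleton to $v_0$. For $y\in V$, choose a vertex $\rho(y)$ at which the barycentric coordinate of $y$ is largest. There is $\delta>0$ such that, whenever $y'$ is within $\delta$ of $y$, the vertex $\rho(y')$ belongs to the smallest simplex containing $y$.

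Let $N_0$ and $M$ be positive multiples of the exponent of $\tilde H_*(V)$. Take $N_0$ so large that $c\kappa$ maps every subcube of side $1/N_0$ to a set of diameter less than $\delta$. We fix $N_0$ and will choose $M$ later. Put $N=N_0+2M$. Let $\phi:[0,N]\to[0,1]$ be $0$ on $[0,M]$, be $1$ on $[M+N_0,N]$, and be affine in between. For a cube $f$ of $\Omega$ in direction $\sigma$, give the point $x\in\{0,\dots,N\}^\sigma$ the label
\[
\rho\,c\,\kappa|_f\big((\phi(x_i))_{i\in\sigma}\big).
\]
By the choice of $N_0$, each unit cube becomes a labelled cube. This defines $\omega_0$.

Property (1) holds for $\omega_0$ because $\phi$ is constant near the endpoints. The label of $x$ is $v_0$ if at most $n-d-1$ coordinates of $x$ lie in the interval $(M,M+N_0)$. This has three consequences: property (2) holds, the corner $[0,M]^n$ is blank, and $\omega_0(t)$ has at most $nN_0N^{n-1}$ non-blank subtiles.

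Straight-line homotopies, first inside the simplices of $V$ and then inside the cubes of $\Omega$, show that $\kappa\omega_0\simeq c\kappa\simeq\kappa$ as maps of pairs. Also $\tau\omega_0=N\tau$. Thus $\omega_0$ acts on $\tilde H_{j-i}(V)\otimes H_i(\T^n)$ as multiplication by $N^i$, which is zero for $i>0$. This gives (5) for $\omega_0$. Since $\tilde H_n(V)=0$, Lemma \ref{lemOmega} also gives $\omega_{0*}\Lambda\subseteq\Pi$.

Next we insert patches into the blank corners. The following choices do not depend on $M$. Choose patches $P_1,\dots,P_J$ whose classes generate $\Pi$, such that $[P_1]=e$ and every non-blank tile occurs in one of them. Let $P$ consist of one copy of each $P_j$, placed far apart. Choose a linear retraction $\pr:C_n(\Omega,T)\to\Lambda$, and a linear right inverse to the surjection $\Z^J\to\Pi$.

For each non-blank tile $t$, put
\[
s_t=\alpha[P]-\omega_{0*}(\pr t)-|\omega_{0*}(t-\pr t)|\,e\in\Pi .
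\]
The last two terms are combinations of the $[P_j]$ with coefficients of size $O(M^{n-1})$. So we can choose $\alpha=O(M^{n-1})$ such that every $s_t$ is a combination of all the $[P_j]$ with positive coefficients of size $O(M^{n-1})$. For large $M$, this many copies of the $P_j$ fit side by side in $[1,M]^n$. Fix such an $M$, and let $\omega(t)$ be $\omega_0(t)$ with these copies inserted.

Properties (1) and (2) are unaffected. So is (5), because $\omega=\omega_0$ on the $(n-1)$-skeleton. On chains,
\[
\omega_*t=\alpha[P]+\omega_{0*}(t-\pr t)-|\omega_{0*}(t-\pr t)|\,e .
\]
Hence $|\omega_*t|=m$, which gives (3). Summing over the tiles of a cycle gives (4).
\end{proof}

\subsection{The tiling groupoid}
A \emph{hierarchical tiling} is a sequence of tilings of $\R^n$, indexed by levels $k\ge1$. The tiles of level $k$ are rescaled to have side $N^{k-1}$, and level $k$ is obtained from level $k+1$ by applying $\omega$. These sequences form a compact space $\cT$. Translation gives an action of $\R^n$ on $\cT$. It is free, because a translation that preserves the grids of all levels is trivial.

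Recording the position of the origin at each level gives a continuous map $\cT\to\varprojlim(\Omega,\omega)$. As in \cite{AP}, this map is a homeomorphism. It is onto by compactness, since every point of $\Omega$ arises from some tiling. To see that it is injective, consider the cube of level $k+1$ whose relative interior contains the origin. By Proposition \ref{propSub}(1), this cube determines all tiles of level $k$ that meet it. So it determines the levels up to $k$ within distance $N^{k-1}$ of the origin.

The entirely blank hierarchical tilings form a closed invariant set $\cT_0$, which corresponds to $\varprojlim T$. By Proposition \ref{propSub}(3), every other point of $\cT$ has a non-blank tile of level one. Let $X_0$ be the set of points of $\cT\setminus\cT_0$ whose first grid is the standard one. It is a locally compact, totally disconnected $\Z^n$-space with mapping torus $\cT\setminus\cT_0$.

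Let $U\subseteq X_0$ be the compact open set on which the level one tile $[0,1]^n$ is not blank. It meets every orbit. We define
\[
\cL=(\Z^n\ltimes X_0)|_U .
\]
This is a principal ample groupoid. For $u\in U$, the level $k$ tile that contains $[0,1]^n$ is non-blank. We call it the \emph{$k$-th tile of $u$}.

For each non-blank tile $t$, number the non-blank subtiles of $\omega(t)$ from $1$ to $m$. The non-blank level one tiles inside a non-blank level $k$ tile then have \emph{addresses}, which are words $i_1\cdots i_{k-1}$. The address of $[0,1]^n$ at all levels defines a continuous surjection
\[
\pi:U\to Y=\{1,\dots,m\}^\N .
\]
Let $\cR$ be the groupoid of tail equivalence on $Y$. It acts on $U$: a change in the first $k-1$ letters moves the origin to the corresponding address inside the $k$-th tile. This gives $\cR\to\cL$.

\begin{proposition}\label{dadL}
We have $\dad(\cL)\le d$.
\end{proposition}
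\begin{proof}
It suffices to treat the set $E$ of translations of sup-norm at most $b$. Choose $k$ with $(d+1)b\le N^{k-1}$. For $u\in U$, let $o(u)\in\{0,\dots,N^k-1\}^n$ be the position of the origin in the $(k+1)$-st tile of $u$. The $k$-th tile of $u$ is not blank. So, by Proposition \ref{propSub}(2), at most $d$ coordinates of $o(u)$ are less than $N^{k-1}$.

Colour $u$ by the least $i\in\{0,\dots,d\}$ such that no coordinate of $o(u)$ lies in $[ib,(i+1)b)$. Along a path of colour $i$, no coordinate can jump over this interval modulo $N^k$. So the path stays in a box of side $N^k$.
\end{proof}

\section{The $K$-theory and homology of the tiling groupoid}

Let $\Sigma=\cT/\cT_0=\varprojlim\Omega/T$. Composing the first projection with $\kappa$ gives a map $\Sigma\to V$, which we also call $\kappa$. Cohomology of compact spaces means \v Cech cohomology.

\subsection{Homology}
By Morita invariance and Poincar\'e duality for $\Z^n$,
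\begin{equation}\label{PD}
H_j(\cL)\cong H_j(\Z^n;C_c(X_0,\Z))\cong\tilde H^{n-j}(\Sigma)\cong\varinjlim\big(H^{n-j}(\Omega,T),\omega^*\big).
\end{equation}
In degree zero, the class of a clopen set $O\subseteq U$ corresponds to the orientation class of the open set $O\times(0,1)^n\subseteq\Sigma$.

\begin{theorem}\label{homL}
The map $\kappa^*:\tilde H^j(V)\to\tilde H^j(\Sigma)$ is bijective for $j\ne n$ and injective for $j=n$. Under \eqref{PD}, $H_0(\cR)$ embeds in $\tilde H^n(\Sigma)$ as a complement to the image of $\kappa^*$. Consequently $H_j(\cL,\cR)\cong\tilde H^{n-j}(V)$ for all $j$.
\end{theorem}
\begin{proof}
By Lemma \ref{lemOmega}, the groups $H_j(\Omega,T)$ with $j<n$ are finite. By Proposition \ref{propSub}(5), $\kappa$ induces isomorphisms
\[
\tilde H^{j}(V)=\Ext(\tilde H_{j-1}(V),\Z)\cong\varinjlim\Ext(H_{j-1}(\Omega,T),\Z)\qquad(j\le n).
\]
The universal coefficient theorem now gives the claim for $j<n$, together with an exact sequence
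\[
0\to\tilde H^n(V)\xrightarrow{\kappa^*}\tilde H^n(\Sigma)\to\varinjlim\big(\Hom(\Lambda,\Z),\omega^*\big)\to0 .
\]
For $j>n$ both cohomology groups vanish.

By Proposition \ref{propSub}(4), $\omega^*$ maps $\Hom(\Lambda,\Z)$ into the infinite cyclic group generated by the functional $|\cdot|$, and it multiplies this functional by $m$. So the last group in the sequence is $\Z[1/m]$, generated by the copies of $|\cdot|$ at the various levels.

The preimage under $\pi$ of a cylinder of length $k-1$ fixes one position of the origin in each possible $k$-th tile. Its class is therefore the cochain $|\cdot|$ at level $k$. Hence $H_0(\cR)=\Z[1/m]$ maps isomorphically onto the last group. The final statement follows from (G2).
\end{proof}

\subsection{$K$-theory}
\begin{theorem}\label{KL}
The inclusion $C^*_r(\cR)\to C^*_r(\cL)$ induces an isomorphism on $K$-theory.
\end{theorem}
\begin{proof}
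Morita equivalence and the Connes--Thom isomorphism identify $K_i(C^*_r(\cL))$ with $\tilde K^{n+i}(\Sigma)$. This identification comes from the equivariant Dirac element of $\R^n$, which restricts to the Bott isomorphism on $(0,1)^n$. So it sends the class of a clopen set $O\subseteq U$ to the Bott class of $O\times(0,1)^n$. In other words, up to a sign, $\mu_0$ becomes the edge map $\tilde H^n(\Sigma)\to\tilde K^n(\Sigma)$ of the Atiyah--Hirzebruch spectral sequence.

Let $C_\kappa$ be the mapping cone of $\kappa:\Sigma\to V$. Since $\tilde K^*(V)=0$, we have $\tilde K^*(\Sigma)\cong\tilde K^{*+1}(C_\kappa)$. By Theorem \ref{homL}, the reduced cohomology of $C_\kappa$ is concentrated in degree $n+1$, where it is $\tilde H^n(\Sigma)/\kappa^*\tilde H^n(V)$. So the spectral sequence of $C_\kappa$ collapses.

It follows that $K_1(C^*_r(\cL))=0$. By naturality of the edge map, it also follows that $\mu_0$ is onto with kernel $\kappa^*\tilde H^n(V)$. By Theorem \ref{homL}, $\mu_0$ therefore maps $H_0(\cR)=K_0(C^*_r(\cR))$ isomorphically onto $K_0(C^*_r(\cL))$.
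\end{proof}

\section{Attaching the tiling groupoid to a model}

Throughout this section $\cH$ is a model with unit space $Z$ and $\dad(\cH)<\infty$.

\subsection{A thin copy of $\cR$}
Fix a point $y\in Z$ and a metric on $Z$. Exhaust $\cH$ by compact open symmetric sets $Z\subseteq E_1\subseteq E_2\subseteq\cdots$.

We choose clopen neighbourhoods $B_k$ of $y$, starting with $B_1=Z$. We also choose compact open bisections $W_{k,1},\dots,W_{k,m}$ of $\cH$, with source $B_{k+1}$ and disjoint ranges inside $B_k$. For a word $w=i_1\cdots i_{k-1}$, put $W_w=W_{1,i_1}\cdots W_{k-1,i_{k-1}}$. For the empty word this is $Z$. Define
\[
Y_k=\bigsqcup_{|w|=k-1}r(W_w),\qquad \cR_k=\bigcup_{|w|=|w'|<k}W_wW_{w'}^{-1}.
\]
The $\cR_k$ are compact open subgroupoids of $\cH$.

The choices are made inductively. Let $k\ge2$ and put $F_k=(E_k\cup\cR_{k-1})^k$. Fix a colouring $\chi_k$ of $Z$ with $\dad(\cH)+1$ colours, whose monochromatic $F_k$-components have at most $l_k$ points. Then choose $B_k$ and the $W_{k-1,i}$ so that:
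\begin{enumerate}
\item[(a)] $B_{k-1}$ contains $2m$ disjoint $\cH$-translates of $B_k$, and the sets $r(W_w)$ with $|w|=k-1$ have diameter less than $1/k$;
\item[(b)] every arrow of $F_k^{\,l_k+3}$ with source and range in $Y_k$ belongs to $\cR_k$.
\end{enumerate}
To do this, take $2m$ distinct points of the orbit of $y$ in $B_{k-1}$. Take bisections through the corresponding arrows, use $m$ of them as the $W_{k-1,i}$, and shrink $B_k$. Then (a) eventually holds. Suppose that (b) never holds. By compactness, the offending arrows accumulate at an arrow from some $W_{w'}y$ to some $W_wy$. Since $\cH$ is principal, that arrow lies in the open set $W_wW_{w'}^{-1}$. This is a contradiction.

By (a), we may identify $\bigcap_kY_k$ with $Y=\{1,\dots,m\}^\N$, and $Y$ is null for every $\cH$-invariant probability measure. The union $\cR'=\bigcup_k\cR_k$ is an open AF subgroupoid of $\cH$ that leaves $Y$ invariant. By (b),
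\begin{equation}\label{thin}
\cH|_Y=\cR'|_Y=\cR .
\end{equation}
Each point of $Y_k\setminus Y_{k+1}$ can be written uniquely as $W_wz$, where $|w|=k-1$ and $z$ lies in the non-empty set $B_k\setminus\bigcup_ir(W_{k,i})$. Its $\cR'$-orbit is obtained by varying $w$.

\subsection{Replacing $\cR$ by $\cL$}
We match these finite orbits with the tile $e$. For each $k$, choose a point of $U$ whose $k$-th tile is $e$; such a point exists by Proposition \ref{propSub}(3). Let $u_{k,w}\in U$ be its translate with the origin at the address $w$ in that tile. Define a locally constant map $\theta:Z\setminus Y\to U$ by $\theta(W_wz)=u_{k,w}$, and put
\[
Z'=\{(z,\theta(z)):z\notin Y\}\cup\{(\pi(u),u):u\in U\}\subseteq Z\times U .
\]
The points $W_wz$ and $\pi(u_{k,w})$ both lie in $r(W_w)$, so (a) shows that $Z'$ is closed. We identify its two parts with $Z\setminus Y$ and $U$. The first part is dense. Indeed, the $k$-th tile of any $u\in U$ occurs in $\omega(e)$, so $u$ is a limit of points $u_{k+1,w}$ as $k\to\infty$.

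Let $g\in\Z^n$ act partially on $Z'$ as follows. It sends $u\in U$ to $gu$ whenever $gu\in U$. It sends $W_wz$ to $W_{w'}z$ whenever $gu_{k,w}=u_{k,w'}$. By Proposition \ref{propSub}(1), the non-blank part of a level $k$ tile $e$ is at distance at least $N^{k-2}$ from its boundary. So, for fixed $g$ and large $k$, if $gu_{k,w}$ lies in $U$ then it is one of the $u_{k,w'}$. It follows that $g$ is a homeomorphism between clopen subsets of $Z'$.

Let $\cL'$ be the groupoid of this free partial action. It is amenable and principal. The set $U$ is closed and invariant, with $\cL'|_U=\cL$, and over $Z\setminus Y$ the groupoids $\cL'$ and $\cR'$ coincide. The action of $\cR$ on $U$ extends to an action of $\cR'$ on $Z'$, locally by translations, which gives $\cR'\to\cL'$. The projection $Z'\to U$ is equivariant and injective on orbits. Pulling back the colourings of Proposition \ref{dadL} therefore gives $\dad(\cL')\le d$.

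\begin{lemma}\label{lemPrime}
The inclusion $C^*_r(\cR')\to C^*_r(\cL')$ induces an isomorphism on $K$-theory. Moreover $H_j(\cL',\cR')\cong\tilde H^{n-j}(V)$, and the map $H_j(\cL')\to H_j(\cL',\cR')$ is a split surjection.
\end{lemma}
\begin{proof}
The two groupoids agree over the open invariant set $Z\setminus Y$, and their restrictions to its complement are $\cR$ and $\cL$. So the first claim follows from Theorem \ref{KL} and the five lemma. For the same reason $C_*(\cL')/C_*(\cR')=C_*(\cL)/C_*(\cR)$, and Theorem \ref{homL} computes the relative homology.

By the first claim and (G2), the composite $H_0(\cR')\to H_0(\cL')\to K_0(C^*_r(\cL'))$ is bijective. So $H_*(\cR')\to H_*(\cL')$ is split injective, which gives the last claim.
\end{proof}

We now spread this modification along the orbits of $\cH$. Let $X$ be the set of pairs $(z,\xi)$, where $z\in Z$ and $\xi$ is an $\cR'$-equivariant section of $Z'\to Z$ over the $\cH$-orbit of $z$. If this orbit misses $Y$, then $\xi$ is unique. Otherwise, by \eqref{thin}, $\xi$ is freely determined by its value at one point of $Y$.

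Give $X$ the weakest topology for which the following maps are continuous: the projection $p(z,\xi)=z$, and the partially defined maps $(z,\xi)\mapsto\xi(Wz)$, for $W$ a compact open bisection of $\cH$. Since $\cR'$ is open, equivariance is a closed condition. So $X$ is compact, metrizable and totally disconnected. The groupoid $\cH$ acts on $X$ by changing $z$.

The map $q:X\to Z'$ given by $q(z,\xi)=\xi(z)$ is a continuous $\cR'$-equivariant surjection, and it is one-to-one over $U$. We may thus regard $U$ as a closed subset of $X$. The neighbourhoods of a point of $U$ have a basis pulled back from $Z'$.

Let $\cL'$ act on $X$ by $\cL$ on $U$ and by $\cR'$ elsewhere. This action covers the action on $Z'$, so it is continuous at the points of $U$ as well as elsewhere. Put
\[
\cH_X=\cH\ltimes X,\qquad\cL_X=\cL'\ltimes X,\qquad\cR_X=\cR'\ltimes X .
\]
We define $\cG$ to be the groupoid of germs generated by the actions of $\cH$ and $\cL'$ on $X$.

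\begin{proposition}\label{propModel}
The groupoid $\cG$ is a model. It contains $\cH_X$ and $\cL_X$ as open subgroupoids with intersection $\cR_X$, and $\cG|_U=\cL$. The map $p$ induces a bijection between the invariant probability measures of $\cG$ and those of $\cH$.
\end{proposition}
\begin{proof}
A germ of $\cL'$ at a point outside $U$ is a germ of $\cH$. By \eqref{thin}, a germ of $\cH$ between two points of $U$ is a germ of $\cR'$, and hence of $\cL'$. So every element of $\cG$ has the form $h$ or $h\ell h'$, with $h,h'\in\cH_X$ and $\ell\in\cL$.

If $h$ fixes a point, then it is a unit. If $h\ell h'$ fixes a point, then $h'h$ joins two points of $U$. In that case $\ell h'h$ is an isotropy element of $\cL$, so it is a unit, and so is its conjugate $h\ell h'$. Thus $\cG$ is principal, and in particular Hausdorff. The claims about the subgroupoids follow from the same two observations.

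Every non-empty open set of $X$ contains the preimage of a non-empty open set of $Z$. Near a point over which $p$ is one-to-one, this holds by compactness. Any other point is an $\cH$-translate of a point of $U$, and there it holds because $Z\setminus Y$ is dense in $Z'$. Hence $X$ is a Cantor set and $\cG$ is minimal.

Finally, the $\cH$-saturation of $Y$ is null for every $\cH$-invariant probability measure. Away from it, $p$ is bijective and identifies $\cG$ with $\cH$. This gives the last claim.
\end{proof}

\begin{proposition}\label{dadG}
We have $\dad(\cG)\le\max\{d,\dad(\cH)\}$.
\end{proposition}
\begin{proof}
We identify subsets of $\cH$ and $\cL'$ with their preimages in $\cG$. Every compact subset of $\cG$ lies in a set $E=(E_k\cup S)^k$, where $k\ge2$ and $S\subseteq\cL'$ is compact, open and symmetric. Put $X_k=p^{-1}(Y_k)$. The groupoid $\cL_X$ preserves $X_k$, and it agrees with $\cR_{k-1}$ outside $X_k$. So each arrow of $E$ is a product of arrows of $F_k$, separated by at most $k$ arrows of $S$ that lie over $X_k$.

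Let $B$ be the clopen set of points joined to $X_k$ by an arrow of $F_k$. Choose a continuous map $\beta:B\to X_k$ that moves each point along such an arrow. Its fibres have bounded size. Put $S'=(S\cup\cR_k)^{2k+1}$, and pull back from $Z'$ an $S'$-bounded colouring with $d+1$ colours. Give $x\in B$ the colour of $\beta(x)$, and give $x\notin B$ the colour $\chi_k(p(x))$. We take the two sets of colours to be nested, so that there are $\max\{d,\dad(\cH)\}+1$ colours in all.

An arrow of $E$ with an end outside $B$ lies in $F_k$. So the monochromatic $E$-components of $X\setminus B$ have at most $l_k$ points. Let $x,x'\in B$. If both are $E$-adjacent to one such component, then $\beta(x)$ and $\beta(x')$ are joined by an arrow of $F_k^{\,l_k+3}$. By (b), this arrow lies in $\cR_k$. If $x$ and $x'$ are $E$-adjacent to each other, then (b) and the factorization above show that $\beta(x)$ and $\beta(x')$ are joined by an arrow of $S'$.

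Now let $\Gamma$ be a monochromatic $E$-component of $X$. By the last paragraph, $\beta(\Gamma\cap B)$ lies in one monochromatic $S'$-component, so $\Gamma\cap B$ has bounded size. The rest of $\Gamma$ consists of boundedly many pieces, each with at most $l_k$ points.
\end{proof}

\subsection{Homology}
\begin{theorem}\label{homG}
For all $j$ we have $H_j(\cG)\cong H_j(\cH)\oplus\tilde H^{n-j}(V)$.
\end{theorem}
\begin{proof}
We claim that $H_*(\cL',\cR')\to H_*(\cG,\cH)$ is an isomorphism. Granting this, Lemma \ref{lemPrime} shows that $H_*(\cG)\to H_*(\cG,\cH)$ is a split surjection, and the theorem follows.

To prove the claim, compare the triples
\[
\cR'\to\cR'\ltimes Z'\to\cL'\qquad\text{and}\qquad\cH\to\cH_X\to\cG .
\]
By the five lemma, it suffices to compare the relative homology of each of the two steps.

For the first step, the relative groups are $H_*(\cR';Q')$ and $H_*(\cH;Q)$, where
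\[
Q'=C(Z',\Z)/C(Z,\Z),\qquad Q=C(X,\Z)/C(Z,\Z).
\]
The stalks of $Q'$ vanish outside $Y$, and an $\cH$-orbit meets $Y$ in at most one $\cR'$-orbit. By the description of the fibres of $p$, the natural map $\Ind_{\cR'}^\cH Q'\to Q$ is bijective on stalks. So Shapiro's lemma applies.

For the second step, note first that $H_*(\cL',\cR'\ltimes Z')\cong H_*(\cL_X,\cR_X)$. Indeed, restriction to $U$ identifies both quotient complexes with $C_*(\cL)/C_*(\cR\ltimes U)$.

To each $\cG$-orbit associate the following graph. Its vertices are the $\cH_X$-orbits and the $\cL_X$-orbits contained in it, and its edges are the $\cR_X$-orbits. An $\cL_X$-orbit outside $U$ is a single $\cR_X$-orbit, so it is a leaf. There is at most one other $\cL_X$-orbit. If there is one, it meets each $\cH_X$-orbit in exactly one $\cR_X$-orbit; if not, there is only one $\cH_X$-orbit. Hence the graph is a tree. This says that the sequence of $\cG$-modules
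\[
0\to\Ind_{\cR_X}^\cG\Z\to\Ind_{\cH_X}^\cG\Z\oplus\Ind_{\cL_X}^\cG\Z\to\Z\to0
\]
is exact on stalks, where $\Z$ is the constant sheaf. By Shapiro's lemma, $H_*(\cL_X,\cR_X)\to H_*(\cG,\cH_X)$ is an isomorphism.
\end{proof}

\subsection{$K$-theory}
\begin{theorem}\label{KG}
The inclusion $C^*_r(\cH)\to C^*_r(\cG)$ induces an isomorphism on $K$-theory.
\end{theorem}
\begin{proof}
Let $\mathsf A$, $\mathsf B$ and $\mathsf C$ be the Steinberg algebras of $\cH$, $\cL'$ and $\cR'$. They embed in the Steinberg algebra $\mathsf D$ of $\cG$. By the definition of the topology on $X$, the algebras $\mathsf A$ and $\mathsf B$ generate $\mathsf D$. By Proposition \ref{propModel}, $\mathsf A\cap\mathsf B=\mathsf C$. We show that the map from the algebraic free product $\mathsf A*_{\mathsf C}\mathsf B$ onto $\mathsf D$ is injective.

If $O\subseteq Z$ is clopen and misses $Y$, then
\begin{equation}\label{off}
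1_O\mathsf B\subseteq\mathsf C\qquad\text{and}\qquad\mathsf B1_O\subseteq\mathsf C .
\end{equation}
By \eqref{thin}, every compact open bisection of $\cH$ is a finite disjoint union of compact open bisections $W$, each of which satisfies $s(W)\cap Y=\emptyset$, $r(W)\cap Y=\emptyset$ or $W\subseteq\cR'$. So $\mathsf{BAB}\subseteq\mathsf{AB}+\mathsf{BA}$ in the free product. Hence each of its elements has the form
\[
a=\textstyle\sum_i1_{W_i}b_i1_{W_i'}\qquad(b_i\in\mathsf B).
\]

Fix $z,z'\in Z$, and consider $1_Oa1_{O'}$ for small clopen neighbourhoods $O$ of $z$ and $O'$ of $z'$. The terms with $z\notin r(W_i)$ disappear. By \eqref{off}, the terms with $W_i^{-1}z\notin Y$ lie in $\mathsf A$. By \eqref{thin}, the remaining bisections $OW_i$ differ from one another by right multiplication by bisections of $\cR'$. The same reasoning applies on the other side. Thus
\[
1_Oa1_{O'}=a_0+1_Wb1_{W'},\qquad a_0\in\mathsf A,\quad b\in1_{s(W)}\mathsf B1_{r(W')} .
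\]
Suppose that $a$ maps to zero in $\mathsf D$. Then $b=-1_W^*a_01_{W'}^*$ in $\mathsf D$, so $b\in\mathsf A\cap\mathsf B=\mathsf C$. Therefore $1_Oa1_{O'}$ lies in $\mathsf A$, and so it is zero. By compactness of $Z\times Z$, we get $a=0$.

All four groupoids are amenable, by Proposition \ref{dadG} and (C1) in the case of $\cG$. So (C3) gives
\[
C^*_r(\cG)\cong C^*_r(\cH)*_{C^*_r(\cR')}C^*_r(\cL').
\]
The theorem now follows from (C4) and Lemma \ref{lemPrime}.
\end{proof}

\subsection{Main result}
\begin{theorem}\label{main}
Let $\cH$ be a model with $\dad(\cH)<\infty$, and let $V$ be an $(n,d)$-admissible complex. Then there is a model $\cG$ with $\dad(\cG)\le\max\{d,\dad(\cH)\}$ such that
\[
C^*_r(\cG)\cong C^*_r(\cH)\qquad\text{and}\qquad H_j(\cG)\cong H_j(\cH)\oplus\tilde H^{n-j}(V)\quad\text{for all }j.
\]
\end{theorem}
\begin{proof}
Take $\cG$ as above. By Theorem \ref{KG} and Proposition \ref{propModel}, the unital inclusion $C^*_r(\cH)\to C^*_r(\cG)$ is bijective on $K$-theory and on tracial states. By Proposition \ref{dadG} and (C2), the two algebras are isomorphic. The homology is given by Theorem \ref{homG}.
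\end{proof}

\section{The existence of the required complexes}\label{secExist}

For a prime power $q$, let $M_q=S^a\cup_qe^{a+1}$ be the Moore space. If $a$ is large, there are an even integer $s>0$ and a map $\Sigma^sM_q\to M_q$ that induces an isomorphism on reduced $K$-theory. For odd $q$ this is due to Adams \cite[Theorem 1.7]{Ada}, who shows that one can take $s=4$ when $q=3$. In general it is a case of the periodicity theorem \cite{HS}.

Let $V_q$ be a finite simplicial complex homotopy equivalent to the mapping cone of this map. It is $(a-1)$-connected and has zero reduced $K$-theory. Its only non-zero reduced homology groups are copies of $\Z/q$ in degrees $a$ and $a+s+1$. So $V_q$ is $(a+d,d)$-admissible for every $d\ge s+2$. With $n=a+d$, we have
\[
\tilde H^{n-j}(V_q)\cong\begin{cases}\Z/q& j=d-1\text{ or }j=d-s-2,\\0&\text{otherwise.}\end{cases}
\]
These two values of $j$ have opposite parity. A finite wedge of $(n,d)$-admissible complexes is again $(n,d)$-admissible.

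\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Theorem \ref{main} to a wedge of $r$ copies of $V_3$, with $s=4$. The group $H_{d-1}(\cG)$ then has torsion, so $\dad(\cG)\ge d$ by (G1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For (1), choose $r$ so that $(\Z/3)^r$ does not embed in one of the two $K$-groups, and apply Theorem \ref{thmA}. Both the even and the odd homology of $\cG$ contain $(\Z/3)^r$, so the conjecture fails.

For (2), write the given finite group as $F=\bigoplus_i\Z/q_i$. Apply Theorem \ref{main} to $\bigvee_iV_{q_i}$, with $a$ and $d$ large. Then $F$ is a direct summand of both the even and the odd homology of $\cG$.
\end{proof}

\section{The optimality of dimension six}

\begin{proposition}\label{five}
Let $\cG$ be a principal ample groupoid with compact unit space and $\dad(\cG)\le5$, and put $A=C^*_r(\cG)$. Suppose that $K_1(A)=0$, that multiplication by two is bijective on $K_0(A)$, and that $\mu_0$ is onto. Then $\mu_0$ is an isomorphism and $H_j(\cG)=0$ for all $j>0$.
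\end{proposition}
\begin{proof}
Write $H_j=H_j(\cG)$. The group $H_5$ is torsion-free by (G1), and it is a torsion group by \eqref{rational}. So $H_j=0$ for $j\ge5$. By the universal coefficient theorem, homology with any constant coefficients vanishes in degrees $j\ge6$.

The diagonal embedding $A_\R\to M_2(A_\R)$ induces multiplication by two, which is bijective on complex $K$-theory. Applying \eqref{Wood} to its mapping cone shows that it is bijective on $KO_*(A_\R)$ as well. Since $2\eta=0$, we get $\eta=0$. Hence $KO_q(A_\R)\to K_q(A)$ is injective for every $q$.

Consider the real spectral sequence of Proposition \ref{realSS}. No non-zero differential leaves $E_{0,0}$ or $E_{1,0}$. A differential into $E_{p,0}$ starts at $E^r_{p+r,1-r}$. This group is zero for $r=2,3,4$, because $KO_q(\R)=0$ for $q=-1,-2,-3$. It is also zero for $r\ge5$, by the first paragraph and because $KO_{-4}(\R)=\Z$. So $H_0$ embeds in $KO_0(A_\R)$, and $H_1$ is a subquotient of $KO_1(A_\R)$. By the second paragraph, $\mu_0$ is injective and $H_1=0$.

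In the complex spectral sequence, the only differentials that could be non-zero are $d^3:H_3\to H_0$ and $d^3:H_4\to H_1$. By what we have just shown, both vanish. So $H_3$ is a subquotient of $K_1(A)=0$, while $H_2$ and $H_4$ are subquotients of $K_0(A)/\mu_0(H_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The CAR algebra has a model of dimension zero, and $\cO_2$ has one of dimension one \cite{ES}. So counterexamples exist for every $d\ge6$, by Theorem \ref{thmB}(1).

Conversely, let $\cG$ be a principal ample groupoid with $C^*_r(\cG)\cong A$ and $\dad(\cG)\le5$. Its unit space is compact, since $A$ is unital. It suffices to check the hypotheses of Proposition \ref{five}. For $\cO_2$ they hold because the $K$-theory is zero.

For the CAR algebra we have $K_1(A)=0$, and the trace identifies $K_0(A)$ with $\Z[1/2]$. As $A$ is simple and infinite-dimensional, $\cG$ is minimal and has infinite orbits. So its invariant measure has full support and no atoms. The image of $\mu_0$ therefore contains $1$ and arbitrarily small positive numbers. The only such subgroup of $\Z[1/2]$ is the whole group, so $\mu_0$ is onto.
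\end{proof}

\end{document}
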